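\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\renewcommand{\d}{{\rm d}}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\QK}{Q_{K_\sigma}}
\newcommand{\EK}{E_{K_\sigma}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Classifying group actions on hyperbolic spaces:\\ beyond general type}
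\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin and Oyakawa proved that the classification problem for general type actions of a countable group on hyperbolic spaces is either smooth or $K_\sigma$ complete. We remove the general type assumption. The dichotomy holds for all cobounded actions, and more generally for all non-parabolic actions, of every countable group. The problem is smooth exactly when the poset of hyperbolic structures has no uncountable chain. For parabolic actions of a countably infinite group, the problem is always $K_\sigma$ complete. The main new case is that of focal actions, where the complexity is decided by an ascending chain condition. We also show that every possible complexity level is attained by a finitely generated group, which is new even for actions of general type.
\end{abstract}

\section{Introduction}

An isometric action on a Gromov hyperbolic space is a rich source of information about an infinite group, and one group may have a great many such actions. Osin and Oyakawa \cite{OO} proposed to study the following question by means of Borel reducibility.

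\begin{prob}\label{prob}
For a countable group $G$, how hard is it to classify the actions of $G$ on hyperbolic spaces up to coarse equivalence?
\end{prob}

By Gromov's classification \cite{Gro}, every such action is elliptic, parabolic, lineal, focal (also called quasi-parabolic), or of general type. The main theorem of \cite{OO} answers the question for the last type: the corresponding equivalence relation is either smooth or $K_\sigma$ complete. In the smooth case, actions are classified by their translation length functions. In the other case, many actions are obtained by compressing a space along the axes of independent loxodromic elements.

Neither tool works for focal actions. They have no independent loxodromic elements, and continuum many inequivalent focal actions can share a translation length function. Yet these are the only non-elementary actions available to a group without non-abelian free subgroups. They have been studied in particular families, including lamplighter groups \cite{Bal}, solvable Baumslag--Solitar and other abelian-by-cyclic groups \cite{AR,ABR}, Houghton groups \cite{GT}, Thompson's group $F$ \cite{BFZ}, and groups acting on horocyclic products \cite{Cap}. To our knowledge, the possible Borel complexities of their classification have not been determined before.

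We answer Problem \ref{prob} for actions of all types. Parabolic actions of an infinite countable group always give a $K_\sigma$ complete relation. With respect to all the remaining actions, countable groups split into two classes.

\begin{itemize}
\item {\bf Tame groups.} Their non-parabolic actions are classified by an explicit sequence of numerical invariants. One action is dominated by another exactly when each of its invariants is at most the corresponding invariant of the other. All chains of hyperbolic structures are countable.

\item {\bf Wild groups.} Already for cobounded actions, domination is a complete $K_\sigma$ quasi-order and equivalence is a complete $K_\sigma$ equivalence relation. Besides the anisotropic groups of \cite{OO}, this class contains $\ZZ\wr\ZZ$ and Thompson's group $F$.
\end{itemize}

The groups used in \cite{OO} to realize the two smooth levels with infinitely many classes are infinite direct sums and groups $SL_2$ over infinite fields, so they are not finitely generated. We realize every level by a finitely generated group. This is done for general type actions, for focal actions, and for all cobounded actions together.

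Our treatment of focal actions is related to the theory of confining subsets of Caprace, Cornulier, Monod, and Tessera \cite{CCMT}. For certain semidirect products, the lattice of confining subsets and their description by pseudo-valuations appear in \cite{ABR}. Joins of confining subsets and their comparison up to conjugation are treated in \cite{BFZ}. Section \ref{Sec:gauge} contains versions of these ideas that need no splitting of the group and do not require the Busemann quasi-character to be a homomorphism. The dichotomy then comes from taking infinite joins. For actions of general type, we rely on \cite{OO}.

\section{Background and main results}

\paragraph{2.1. Borel reducibility.}
Let $R$ and $R'$ be binary relations on standard Borel spaces. We say that $R$ is \emph{Borel reducible} to $R'$ if some Borel map $f$ satisfies $aRb\Leftrightarrow f(a)R'f(b)$. Relations reducible to each other are \emph{Borel bi-reducible}. An equivalence relation is \emph{smooth} if it is Borel reducible to equality on a Polish space. By Silver's dichotomy \cite[Theorem 35.20]{Kec}, a smooth relation on a non-empty standard Borel space has $n\in\NN$, $\aleph_0$, or $2^{\aleph_0}$ classes. It is then Borel bi-reducible with the equality relation $=_n$, $=_\NN$, or $=_\RR$, respectively.

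On the space $\Pi=\prod_{n\in\NN}\{1,\ldots,n\}$, define
$$
r\,\QK\, r'\quad\Longleftrightarrow\quad \sup_n\,(r(n)-r'(n))<\infty,
$$
and let $\EK$ be the associated equivalence relation. Rosendal \cite{Ros} showed that these are complete among $K_\sigma$ quasi-orders and $K_\sigma$ equivalence relations, respectively. Hence, by \cite{KL}, $\EK$ is not Borel reducible to the orbit relation of any Polish group action.

\paragraph{2.2. Spaces of actions.}
Throughout, $G$ is a countable group and all actions on metric spaces are isometric. We call a geodesic space \emph{$\delta$-hyperbolic} if all its points satisfy
\begin{equation}\label{Eq:4pt}
\d(x,y)+\d(z,w)\le\max\{\d(x,z)+\d(y,w),\ \d(x,w)+\d(y,z)\}+2\delta .
\end{equation}
An action on a hyperbolic space is \emph{elliptic}, \emph{parabolic}, or \emph{lineal} if its limit set has $0$, $1$, or $2$ points, respectively. Any other action is \emph{focal} if it fixes a boundary point, and of \emph{general type} if it does not.

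We use the framework of \cite{ABO,OO}. A \emph{pseudo-length} on $G$ is a symmetric subadditive function $G\to[0,\infty)$ vanishing at $1$. An action on a space $S$ with base point $s$ defines the pseudo-length $\ell(g)=\d(s,gs)$ and the \emph{translation length function} $\tau_\ell(g)=\lim_n\ell(g^n)/n$. For non-negative functions on $G$, we write $\ell_1\pc\ell_2$ if $\ell_1\le C\ell_2+C$ for some constant $C$, and $\ell_1\sim\ell_2$ if $\ell_1\pc\ell_2\pc\ell_1$. \emph{Domination} and \emph{equivalence} of actions refer to these relations between their pseudo-lengths.

Let $HypPL(G)\subseteq\RR^G$ consist of the pseudo-lengths that come from actions on hyperbolic spaces. Let $Hyp(G)\subseteq 2^G$ consist of the generating sets with hyperbolic Cayley graph. Generating sets $X$ are compared through their word lengths $\ell_X$. Both spaces are Borel, and so is the map $X\mapsto\ell_X$ \cite[Propositions 2.8, 3.8, 7.5]{OO}. The subsets of $Hyp(G)$ giving focal and general type actions are denoted by $Hyp_{qp}(G)$ and $Hyp_{gt}(G)$; they are Borel by Lemma \ref{Lem:types}. The quotient $\H(G)=Hyp(G)/{\sim}$ is the \emph{poset of hyperbolic structures}. By the Svarc--Milnor lemma, its elements correspond to the equivalence classes of cobounded actions on hyperbolic spaces \cite{ABO}.

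Our main theorem is the following.

\begin{thm}\label{Thm:main}
Let $G$ be a countable group and let $\mathcal X$ be one of the spaces $Hyp(G)$, $Hyp_{qp}(G)$, $Hyp_{gt}(G)$. If $\mathcal X\ne\emptyset$, then the restriction of $\sim$ to $\mathcal X$ is Borel bi-reducible with one of
$$
=_1,\ \ =_2,\ \ \ldots,\ \ =_\NN,\ \ =_\RR,\ \ \EK .
$$
For each of the three spaces, every relation on this list is realized by a finitely generated group.
\end{thm}

The case $\mathcal X=Hyp_{gt}(G)$, without finite generation of the examples, is \cite[Theorem 2.9]{OO}.

\paragraph{2.3. Tame and wild groups.}
Following \cite{OO}, an action on $S$ is \emph{isotropic} if there is a constant $D$ such that, whenever $\d(x,y)=\d(x',y')$, some $g\in G$ satisfies $\d(gx,x')\le D$ and $\d(gy,y')\le D$. A group is \emph{anisotropic} if its action on some general type hyperbolic Cayley graph is not isotropic. We need the following results.

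\begin{thm}[Osin--Oyakawa]\label{Thm:OO}
Let $G$ be a countable group.
\begin{enumerate}
\item[(a)] If $G$ is anisotropic, then $\QK$ is Borel reducible to $\pc$ on $Hyp_{gt}(G)$.
\item[(b)] Suppose that $G$ is not anisotropic and $\ell\in HypPL(G)$ is of general type. Then $\ell\sim\ell_X$ for some $X\in Hyp_{gt}(G)$. Moreover, $\tau_{\ell'}$ is a scalar multiple of $\tau_\ell$ for every $\ell'\in HypPL(G)$ with $\ell'\pc\ell$.
\item[(c)] General type actions with the same translation length function are equivalent.
\item[(d)] An isotropic general type action is equivalent to every general type action that it dominates.
\end{enumerate}
\end{thm}

In the numbering of \cite{OO}, part (a) is Theorem 2.16, and part (b) combines Lemma 6.8, Theorem 6.11, and Proposition 6.14. Parts (c) and (d) are contained in Proposition 6.3 and Theorem 6.11.

For focal actions, a chain condition takes the place of isotropy.

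\begin{defn}
A group $G$ is \emph{focally Noetherian} if, for every $\delta\ge 0$, there is no infinite strictly increasing sequence of focal $G$-actions on $\delta$-hyperbolic spaces that all have the same translation length function. We call $G$ \emph{tame} if it is focally Noetherian and not anisotropic, and \emph{wild} otherwise.
\end{defn}

The list in Theorem \ref{Thm:main} comes from a dichotomy for the quasi-order itself.

\begin{thm}\label{Thm:order}
For $G$ and $\mathcal X$ as in Theorem \ref{Thm:main}, exactly one of the following holds.
\begin{enumerate}
\item[(a)] The quasi-order $\pc$ on $\mathcal X$ is Borel reducible to inclusion on $2^\NN$, and every chain in $\mathcal X/{\sim}$ is countable.
\item[(b)] The quasi-order $\pc$ on $\mathcal X$ is Borel bi-reducible with $\QK$.
\end{enumerate}
Alternative (a) holds for $Hyp(G)$ if and only if $G$ is tame, for $Hyp_{qp}(G)$ if and only if $G$ is focally Noetherian, and for $Hyp_{gt}(G)$ if and only if $G$ is not anisotropic.
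\end{thm}

In particular, the Borel complexity can be read off from the abstract poset $\H(G)$.

\begin{cor}\label{Cor:poset}
For a countable group $G$, the relation $\sim$ on $Hyp(G)$ is smooth if and only if $\H(G)$ has no uncountable chain. If $\H(G)$ has an uncountable chain, then every poset of cardinality at most $\aleph_1$ embeds in $\H(G)$.
\end{cor}

\paragraph{2.4. Actions that are not cobounded.}
The next result covers the remaining actions.

\begin{thm}\label{Thm:all}
Let $G$ be a countable group.
\begin{enumerate}
\item[(a)] The restriction of $\sim$ to the non-parabolic elements of $HypPL(G)$ is Borel bi-reducible with $\sim$ on $Hyp(G)$.
\item[(b)] If $G$ is infinite, then $\pc$ is Borel bi-reducible with $\QK$, both on the parabolic elements of $HypPL(G)$ and on the whole of $HypPL(G)$.
\end{enumerate}
\end{thm}

\paragraph{2.5. Examples.}
The groups $BS(1,n)$ and $(\ZZ/n\ZZ)\wr\ZZ$, $n\ge2$, have finitely many hyperbolic structures \cite{AR,Bal}, so they are tame. The focal structures on Thompson's group $F$ contain a copy of $(2^\NN,\subseteq)$ \cite{BFZ}, and hence an uncountable chain. Thus $F$ is wild. Wildness can also be checked directly.

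\begin{ex}\label{Ex:ZwrZ}
For each $n\ge1$, the group $\ZZ\wr\ZZ=\ZZ[x^{\pm1}]\rtimes\ZZ$ is a strictly ascending HNN-extension of $Q_n=2^n\ZZ[x^{\pm1}]+\ZZ[x]$. It acts focally on the Bass--Serre tree $T_n$, and the translation length is the absolute value of the projection to $\ZZ$. Since $Q_{n+1}\le Q_n$, the action on $T_{n+1}$ dominates that on $T_n$. The subgroup $2^n\ZZ[x^{\pm1}]$ acts trivially on $T_n$ and has unbounded orbits in $T_{n+1}$. So $\ZZ\wr\ZZ$ is not focally Noetherian.
\end{ex}

The smooth levels are realized by two constructions.

\begin{thm}\label{Thm:GZ}
For every non-empty closed subset $Z$ of the Cantor set, there is a finitely generated group $G_Z$ whose non-elliptic hyperbolic structures are all of general type and form an antichain of cardinality $|Z|$.
\end{thm}

\begin{thm}\label{Thm:focalex}
The group $(\ZZ/2\ZZ)^2\wr\ZZ$ is focally Noetherian and has $2^{\aleph_0}$ focal structures. There is a finitely generated group with exactly $\aleph_0$ focal structures.
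\end{thm}

The finite cardinalities were known. For finite $Z$, groups as in Theorem \ref{Thm:GZ} were constructed in \cite[Theorem 4.28]{ABO}. Genevois and Tournier \cite[Theorem 1.3]{GT} showed that, for every $n\in\NN$, some finite extension of a finitely generated Houghton group has exactly $n$ focal structures.

\paragraph{2.6. Structure of the paper.}
In Section \ref{Sec:gauge}, we describe actions fixing a boundary point by a single inequality. Section \ref{Sec:ACC} establishes the dichotomy for focal actions. Theorems \ref{Thm:GZ} and \ref{Thm:focalex} are proved in Section \ref{Sec:Ex}, and the other results stated above in Section \ref{Sec:Proofs}.

\section{Actions with a fixed point at infinity}\label{Sec:gauge}

\paragraph{3.1. Preliminaries.}
We use the following standard facts (see \cite[Section 8]{Gro}, \cite[Section 3]{CCMT}, and \cite[Section 4]{ABO}). An element is loxodromic if and only if its translation length is positive. An action is elliptic if and only if its orbits are bounded, and parabolic if and only if it has unbounded orbits and no loxodromic elements. Parabolic actions are never cobounded. An action of general type has two loxodromic elements with no common fixed point at infinity.

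The next result is \cite[Proposition 7.3]{OO}. The space constructed there is an injective hull, which has the same hyperbolicity constant by \cite[Proposition 1.3]{Lan}.

\begin{prop}\label{Prop:hull}
Let $\ell$ be a pseudo-length such that $\d(g,h)=\ell(g^{-1}h)$ satisfies \eqref{Eq:4pt}. Then $\ell$ comes from an action on a $\delta$-hyperbolic space.
\end{prop}

A function $\beta\colon G\to\RR$ is a \emph{quasi-morphism} if its \emph{defect} $D(\beta)=\sup_{g,h}|\beta(gh)-\beta(g)-\beta(h)|$ is finite. It is a \emph{quasi-character} if, in addition, $\beta(g^n)=n\beta(g)$ for all $g\in G$ and $n\in\ZZ$. For a quasi-morphism $b$, the limit $\lim_n b(g^n)/n$ is a quasi-character that differs from $b$ by at most $D(b)$. A quasi-character is bounded on the set of commutators and vanishes on torsion elements. A bounded quasi-character is zero.

For functions $m_1,m_2$ on $G$, we write $m_1\sq m_2$ if $m_1\le m_2+C$ for some $C\in\RR$. A subset of $G$ is \emph{$m$-bounded} if $m$ is bounded on it.

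\paragraph{3.2. Gauges.}

\begin{defn}
Let $\beta$ be a quasi-character on $G$ and let $\delta\ge0$. A \emph{$(\beta,\delta)$-gauge} is a function $m\colon G\to\RR$ such that, for all $g,h\in G$, we have $m(g)=m(g^{-1})\ge|\beta(g)|$ and
\begin{equation}\label{Eq:gauge}
m(gh)\le\max\{m(g)-\beta(h),\ \beta(g)+m(h)\}+\delta .
\end{equation}
The set of all $(\beta,\delta)$-gauges is denoted by $\F(\beta,\delta)$, and $\F(\beta)=\bigcup_\delta\F(\beta,\delta)$. A gauge $m\in\F(\beta)$ is \emph{flat} if $m\sq|\beta|$.
\end{defn}

Every $(\beta,\delta)$-gauge satisfies $m(gh)\le m(g)+m(h)+\delta$. In particular, a product of two $m$-bounded sets is $m$-bounded. The advantage of \eqref{Eq:gauge} over \eqref{Eq:4pt} is that it passes to suprema.

\begin{lem}\label{Lem:sup}
Let $\delta\ge D(\beta)$, let $(m_i)$ be a family in $\F(\beta,\delta)$, and let $c_i\in\RR$. If the function $\max\{|\beta|,\,\sup_i(m_i+c_i)\}$ is finite everywhere, then it belongs to $\F(\beta,\delta)$.
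\end{lem}

\begin{proof}
Inequality \eqref{Eq:gauge} is preserved by adding a constant to $m$ and by taking suprema. It holds for $|\beta|$ because $|\beta(gh)|\le\max\{-\beta(g)-\beta(h),\,\beta(g)+\beta(h)\}+D(\beta)$.
\end{proof}

The quasi-character in the next lemma is the usual Busemann quasi-character \cite{Man,CCMT}.

\begin{lem}\label{Lem:Bus}
Suppose that $G$ acts on a $\delta$-hyperbolic space $S$ and fixes $\xi\in\partial S$. Then, for any $s\in S$, the function $\ell(g)=\d(s,gs)$ belongs to $\F(\beta,6\delta)$ for some quasi-character $\beta$.
\end{lem}

\begin{proof}
As $G$ is countable, there is a sequence $x_n\to\xi$ in $S$ such that
$$b(g)=\lim_n\big(\d(s,x_n)-\d(gs,x_n)\big)$$
exists for all $g\in G$. Fix $g,h\in G$ and put $y_n=g^{-1}x_n$. Since $y_n\to\xi$, each of the sums $\d(s,x_n)+\d(hs,y_n)$ and $\d(hs,x_n)+\d(s,y_n)$ eventually exceeds $\d(s,hs)+\d(x_n,y_n)$. By \eqref{Eq:4pt}, these two sums eventually differ by at most $2\delta$. We have $\d(s,y_n)-\d(hs,y_n)\to b(gh)-b(g)$, so $D(b)\le2\delta$.

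Let $\beta(g)=\lim_n b(g^n)/n$. Then $|\beta-b|\le2\delta$, and $|b|\le\ell$ gives $|\beta|\le\tau_\ell\le\ell$. Applying \eqref{Eq:4pt} to $s$, $ghs$, $gs$, $x_n$ and letting $n\to\infty$, we get
$$
\ell(gh)\le\max\{\ell(g)+b(g)-b(gh),\ b(g)+\ell(h)\}+2\delta .
$$
Here $b(g)-b(gh)\le-\beta(h)+4\delta$ and $b(g)\le\beta(g)+2\delta$, which proves the lemma.
\end{proof}

\begin{lem}\label{Lem:est}
Let $m\in\F(\beta,\delta)$, $t\in G$, and $a=\beta(t)>0$. There is a constant $C\ge m(t)$, depending only on $\delta$, $D(\beta)$, $a$, and an upper bound for $m(t)$, with the following properties.
\begin{enumerate}
\item[(a)] $m(t^p)\le pa+C$ for all integers $p\ge0$.
\item[(b)] For all $g\in G$ and all integers $p,q\ge0$,
$$m(t^{-p}gt^q)\le\max\{m(g)-(p+q)a,\ |\beta(g)+(q-p)a|\}+C.$$
\item[(c)] Every $g\in G$ has the form $t^put^{-q}$ with $p,q\ge0$, $m(u)\le C$, and $(p+q)a\le m(g)+C$.
\end{enumerate}
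\end{lem}

\begin{proof}
We write $O(1)$ for terms bounded by a constant of the stated kind.

(a) Let $N\ge1$ be the least integer with $2Na\ge\delta$, and put $e_n=m(t^{Nn})-Nna$. Applying \eqref{Eq:gauge} to $t^{Nn}\cdot t^N$ gives $e_{n+1}\le\max\{e_n-2Na,\,e_1\}+\delta$. By induction, $e_n\le e_1+\delta$ for all $n\ge1$. The estimate for all $p$ follows from $m(gh)\le m(g)+m(h)+\delta$.

(b) By (a) and \eqref{Eq:gauge},
\begin{align*}
m(t^{-p}g)&\le\max\{pa-\beta(g),\ m(g)-pa\}+O(1),\\
m(t^{-p}gt^q)&\le\max\{m(t^{-p}g)-qa,\ \beta(g)-pa+qa\}+O(1).
\end{align*}
Substituting the first inequality into the second gives the claim.

(c) Take $p=\lceil(m(g)+\beta(g))/(2a)\rceil$ and $q=\lceil(m(g)-\beta(g))/(2a)\rceil$. Then $0\le(p+q)a-m(g)\le2a$ and $|\beta(g)+(q-p)a|\le a$. By (b), the element $u=t^{-p}gt^q$ has $m(u)=O(1)$.
\end{proof}

For $m\in\F(\beta,\delta)$, put $m^\circ(1)=0$ and $m^\circ(g)=m(g)+\delta$ for $g\ne1$.

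\begin{lem}\label{Lem:circ}
The function $m^\circ$ comes from an action on a hyperbolic space whose hyperbolicity constant depends only on $\delta$, $D(\beta)$, and $m(1)$. The translation length function of this action is $|\beta|$.
\end{lem}

\begin{proof}
The function $m^\circ$ is a pseudo-length, and $|m^\circ-m|\le\delta+m(1)$. Put $\varepsilon=\delta+D(\beta)$ and $H(x,y)=m(x^{-1}y)+\beta(x)+\beta(y)$ for $x,y\in G$. The function $H$ is symmetric, and \eqref{Eq:gauge} gives $H(x,y)\le\max\{H(x,z),H(z,y)\}+\varepsilon$. We claim that
$$
H(x,y)+H(z,w)\le\max\{H(x,z)+H(y,w),\ H(x,w)+H(y,z)\}+2\varepsilon .
$$
By symmetry, we may assume that $H(x,z)$ is the least of the four values on the right. Then $H(x,y)\le H(y,z)+\varepsilon$ and $H(z,w)\le H(x,w)+\varepsilon$, which proves the claim. The terms involving $\beta$ cancel in this inequality, so Proposition \ref{Prop:hull} applies to $m^\circ$.

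If $\beta(g)\ne0$, then $m(g^n)/n\to|\beta(g)|$ by Lemma \ref{Lem:est}(a) applied to $g$ or $g^{-1}$. If $\beta(g)=0$, then \eqref{Eq:gauge} gives $m(g^{2^n})\le m(g)+n\delta$, so the translation length of $g$ is $0$.
\end{proof}

\paragraph{3.3. Recognizing the type of an action.}

\begin{lem}\label{Lem:types}
Let $\ell$ come from an action on a hyperbolic space, and let $\tau_\ell(t)>0$ for some $t\in G$.
\begin{enumerate}
\item[(a)] The action is of general type if and only if $\tau_\ell$ is unbounded on $\{[g^2,h^2]\mid g,h\in G\}$.
\item[(b)] The action is lineal if and only if $\sup_{g\in G}\inf_{n\in\ZZ}\ell(t^ng)<\infty$.
\end{enumerate}
Consequently, the five types partition $HypPL(G)$ into $\sim$-invariant Borel sets.
\end{lem}

\begin{proof}
Let $s$ be the base point.

(a) If the action is lineal or focal, then a subgroup $G_0$ of index at most $2$ fixes a boundary point. By Lemmas \ref{Lem:Bus} and \ref{Lem:circ}, the restriction of $\tau_\ell$ to $G_0$ is the absolute value of a quasi-character. It is therefore bounded on commutators of squares.

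In the general type case, take loxodromic elements $g,h$ with no common fixed point. The Gromov products $(g^is,h^js)_s$, $i,j\in\ZZ$, are bounded. The standard estimate for broken geodesics with long segments and bounded Gromov products \cite[Lemma 6.5]{OO} gives $\tau_\ell([g^{2n},h^{2n}])\ge2\ell(g^{2n})+2\ell(h^{2n})-O(1)$ as $n\to\infty$.

(b) If the action is lineal, then for every $g$ the quasi-geodesics $(gt^ns)_{n\in\ZZ}$ and $(t^ns)_{n\in\ZZ}$ have the same constants and the same pair of endpoints. By stability of quasi-geodesics, $Gs$ lies in a bounded neighborhood of $\langle t\rangle s$. Conversely, this last property forces the limit set to consist of the two fixed points of $t$.

Finally, $\ell\mapsto\tau_\ell$ is Borel, and $\ell_1\pc\ell_2$ implies $\tau_{\ell_1}\le C\tau_{\ell_2}$ for some $C$. So the conditions in (a) and (b) are Borel and $\sim$-invariant, as are boundedness of $\ell$ and vanishing of $\tau_\ell$.
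\end{proof}

\begin{prop}\label{Prop:Cay}
Let $m$, $t$, $C$ be as in Lemma \ref{Lem:est}, and let $X=\{g\in G\mid m(g)\le C\}$. Then $X\in Hyp(G)$ and $\ell_X\sim m$. The action on the Cayley graph is lineal if $m$ is flat, and focal otherwise.
\end{prop}

\begin{proof}
By Lemma \ref{Lem:est}(c), $X$ generates $G$ and $\ell_X\le(m+C)/a+1$. Also $m\le(C+\delta)\ell_X+m(1)$. Thus $\ell_X\sim m$, and the Cayley graph embeds quasi-isometrically in the space from Lemma \ref{Lem:circ}. It is therefore hyperbolic \cite[Theorem III.H.1.9]{BH}. Since $\tau_{m^\circ}=|\beta|$ is non-zero and bounded on commutators, the action is lineal or focal.

We have $\inf_n|\beta(t^ng)|\le a+D(\beta)$ for all $g$. So if $m$ is flat, the action is lineal by Lemma \ref{Lem:types}(b). Conversely, if it is lineal, then every $g$ equals $t^nu$ with $m(u)$ uniformly bounded. Hence $m(g)\le|n|a+O(1)\le|\beta(g)|+O(1)$.
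\end{proof}

\paragraph{3.4. Comparing focal actions.}
After rescaling, domination between gauges holds with an additive error only.

\begin{prop}\label{Prop:rigid}
Let $m_i\in\F(\beta_i)$ and $\beta_i\ne0$ for $i=1,2$. Suppose that every $m_2$-bounded set is $m_1$-bounded, which is the case if $m_1\pc m_2$. Then $\beta_1=c\beta_2$ for some $c\ne0$. If $c>0$, then $m_1\sq cm_2$. If $c<0$, then $m_1$ is flat.
\end{prop}

\begin{proof}
Choose $t$ with $a=\beta_2(t)>0$ and put $c=\beta_1(t)/a$. Write each $g\in G$ as $t^put^{-q}$ using Lemma \ref{Lem:est}(c) for $m_2$. The elements $u$ form an $m_2$-bounded set, so $m_1$, $\beta_1$, and $\beta_2$ are bounded on them. The quasi-character $\beta_1-c\beta_2$ vanishes on $\langle t\rangle$. It is thus bounded on $G$, hence zero.

If $c>0$, then Lemma \ref{Lem:est}(a) for $m_1$ gives
$$m_1(g)\le c(p+q)a+O(1)\le cm_2(g)+O(1).$$
If $c<0$, then Lemma \ref{Lem:est}(b) for $m_1$ and $t^{-1}$ gives
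$$m_1(g)\le|\beta_1(u)+(p-q)ca|+O(1)\le|\beta_1(g)|+O(1).\qedhere$$
\end{proof}

\begin{cor}\label{Cor:beta}
Every focal $\ell\in HypPL(G)$ belongs to $\F(\beta)$ for a unique quasi-character $\beta=\beta_\ell$. We have $|\beta_\ell|=\tau_\ell$, the gauge $\ell$ is not flat, and the map $\ell\mapsto\beta_\ell$ is Borel. If $\ell_1,\ell_2$ are focal and $\tau_{\ell_1}=\tau_{\ell_2}$, then
$$\ell_1\pc\ell_2\quad\Longleftrightarrow\quad\beta_{\ell_1}=\beta_{\ell_2}\ \text{ and }\ \ell_1\sq\ell_2 .$$
\end{cor}

\begin{proof}
Existence is Lemma \ref{Lem:Bus}. For any such $\beta$, we have $|\beta|=\tau_\ell$ by Lemma \ref{Lem:circ}, and $\ell$ is not flat by Proposition \ref{Prop:Cay}. Uniqueness and the last claim follow from Proposition \ref{Prop:rigid}, where necessarily $c=1$. The graph of $\ell\mapsto\beta_\ell$ is Borel, so the map is Borel \cite[Theorem 14.12]{Kec}.
\end{proof}

\section{The ascending chain condition}\label{Sec:ACC}

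Fix an enumeration $G=\{g_1,g_2,\ldots\}$ and let $F_j=\{g_1,\ldots,g_j\}$. We call $\F(\beta,\delta)$ \emph{Noetherian} if it contains no infinite sequence that is strictly increasing with respect to $\sq$.

\begin{lem}\label{Lem:Noeth}
The group $G$ is focally Noetherian if and only if $\F(\beta,\delta)$ is Noetherian for all $\beta\ne0$ and all $\delta\ge0$.
\end{lem}

\begin{proof}
The ``if'' part follows from Lemma \ref{Lem:Bus} and Corollary \ref{Cor:beta}. For the converse, let $(m_n)$ be strictly increasing in $\F(\beta,\delta)$. We may assume that $\delta\ge D(\beta)$ and, after dropping the first term, that no $m_n$ is flat. Replacing $m_n$ with $\max\{|\beta|,m_n-m_n(1)\}$ changes it by a bounded function, so we may also assume that $m_n(1)=0$. By Lemma \ref{Lem:circ} and Proposition \ref{Prop:Cay}, the functions $m_n^\circ$ come from focal actions on uniformly hyperbolic spaces with translation length function $|\beta|$. These actions are strictly increasing by Corollary \ref{Cor:beta}.
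\end{proof}

\paragraph{4.1. Embedding $\QK$.}

\begin{prop}\label{Prop:wild}
If $G$ is not focally Noetherian, then there is a continuous reduction of $\QK$ to $\pc$ on $Hyp_{qp}(G)$.
\end{prop}

\begin{proof}
Take $\beta\ne0$, $\delta\ge D(\beta)$, and a strictly increasing sequence $(m_n)_{n\ge1}$ of non-flat gauges in $\F(\beta,\delta)$. Put $m_0=|\beta|$. We inductively choose functions $u_n=m_n-c_n$, where $c_n\in\RR$, and elements $h_n\in G$. First take $c_n$ so large that
\begin{equation}\label{Eq:w1}
u_n+n\le0\quad\text{on }F_n\cup\{h_1,\ldots,h_{n-1}\}.
\end{equation}
The function $v_n=\max\{|\beta|,u_1+1,\ldots,u_{n-1}+n-1\}$ satisfies $v_n\sq m_{n-1}$, while $u_n\not\sq m_{n-1}$. So we can choose $h_n$ with
\begin{equation}\label{Eq:w2}
u_n(h_n)\ge v_n(h_n).
\end{equation}

For $r\in\Pi$, define
$$f_r=\max\Big\{|\beta|,\ \sup_n\,(u_n+r(n))\Big\}.$$
By \eqref{Eq:w1}, the value $f_r(g_j)$ is finite and depends only on $r(1),\ldots,r(j)$. Hence $f_r\in\F(\beta,\delta)$ by Lemma \ref{Lem:sup}. It is not flat, since $f_r\ge u_1$.

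If $r\le r'+k$ with $k\ge0$, then $f_r\le f_{r'}+k$. On the other hand, \eqref{Eq:w1} and \eqref{Eq:w2} give $f_r(h_n)=u_n(h_n)+r(n)$, so
$$f_r(h_n)-f_{r'}(h_n)=r(n)-r'(n).$$
Therefore $r\,\QK\,r'$ if and only if $f_r\sq f_{r'}$. By Proposition \ref{Prop:rigid}, this is equivalent to $f_r\pc f_{r'}$.

Fix $t$ with $\beta(t)>0$. The values $f_r(t)$ are bounded, so one constant $C$ in Lemma \ref{Lem:est} serves all $r$. By Proposition \ref{Prop:Cay}, the continuous map $r\mapsto\{g\mid f_r(g)\le C\}$ is the required reduction.
\end{proof}

\paragraph{4.2. Complete invariants in the Noetherian case.}
For $\ell\in\F(\beta)$ and $j,k\in\NN$, define $\ell^{j,k}\colon G\to[-\infty,\infty]$ by
\begin{equation}\label{Eq:inv}
\ell^{j,k}(g)=\sup\big\{m(g)\ \big|\ m\in\F(\beta,k),\ \ m\sq\ell,\ \ m=|\beta|\text{ on }F_j\big\},
\end{equation}
where $\sup\emptyset=-\infty$. For a focal pseudo-length $\ell$, we take $\beta=\beta_\ell$.

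\begin{lem}\label{Lem:stab}
Let $\ell\in\F(\beta,k)$, where $k\ge D(\beta)$. Then $\ell\sq\ell^{j,k}$ for all $j$. If $\F(\beta,k)$ is Noetherian, then $\ell^{j,k}\sq\ell$ for some $j$.
\end{lem}

\begin{proof}
For $c=\max_{F_j}\ell$, the gauge $\max\{|\beta|,\ell-c\}$ is allowed in \eqref{Eq:inv}. Hence $\ell\le\ell^{j,k}+c$.

Suppose that $\ell^{j,k}\not\sq\ell$ for all $j$. We inductively choose $m_n\in\F(\beta,k)$ with $m_n\sq\ell$, and $h_n\in G$. Take $C_n\ge0$ such that $m_i\le\ell+C_n$ for all $i<n$. Take $j\ge n$ such that $h_1,\ldots,h_{n-1}\in F_j$. By our assumption, there are $m_n$ and $h_n$ with
$$m_n=|\beta|\ \text{ on }F_j,\qquad m_n(h_n)\ge\ell(h_n)+C_n+n .$$
For $A\subseteq\NN$, let $m_A=\max\{|\beta|,\sup_{n\in A}m_n\}$. At each point of $G$, only finitely many $m_n$ differ from $|\beta|$, so $m_A\in\F(\beta,k)$. By construction,
$$
m_A(h_n)\le\ell(h_n)+C_n\ \text{ if }n\notin A,\qquad m_A(h_n)\ge\ell(h_n)+C_n+n\ \text{ if }n\in A .
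$$
Choose sets $A_1\subset A_2\subset\cdots$ with every $A_{i+1}\setminus A_i$ infinite. Then the sequence $(m_{A_i})$ is strictly increasing, so $\F(\beta,k)$ is not Noetherian.
\end{proof}

\begin{prop}\label{Prop:tame}
For fixed $j$, $k$, $g$, the map $\ell\mapsto\ell^{j,k}(g)$ is Borel on the set of focal pseudo-lengths. If $G$ is focally Noetherian, $\beta\ne0$, and $\ell_1,\ell_2\in\F(\beta)$, then
$$\ell_1\sq\ell_2\quad\Longleftrightarrow\quad\ell_1^{j,k}\le\ell_2^{j,k}\ \text{ for all }j,k\in\NN .$$
\end{prop}

\begin{proof}
For $C\in\NN$ and $q\in\QQ$, let $P_{C,q}$ be the set of pairs $(\ell,\beta)$, with $\ell\in\RR^G$ and $\beta$ a quasi-character, for which some $m\in\F(\beta,k)$ satisfies
$$m\le\ell+C,\qquad m=|\beta|\text{ on }F_j,\qquad m(g)\ge q.$$
This set is closed in the space of all such pairs. Indeed, along a convergent sequence of pairs the witnesses $m$ are pointwise bounded. A subsequence of them converges, and its limit is a witness for the limit pair. Now $\ell^{j,k}(g)>p$ if and only if $(\ell,\beta_\ell)\in P_{C,q}$ for some $C$ and some $q>p$. The first claim thus follows from Corollary \ref{Cor:beta}.

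In the second claim, the forward implication is immediate from \eqref{Eq:inv}. For the converse, take $k\ge D(\beta)$ with $\ell_1,\ell_2\in\F(\beta,k)$. By Lemmas \ref{Lem:Noeth} and \ref{Lem:stab}, there is $j$ such that $\ell_1\sq\ell_1^{j,k}\le\ell_2^{j,k}\sq\ell_2$.
\end{proof}

\section{Finitely generated examples}\label{Sec:Ex}

\paragraph{5.1. The groups $G_Z$.}
We start with a group acting on a tree with almost prescribed local action in the sense of Le Boudec \cite{LB}. Such groups were used in \cite{ABO} to obtain finitely many general type structures, and the last step in our proof of Theorem \ref{Thm:GZ} follows the same strategy. To obtain infinitely many, we form a diagonal product in the spirit of B.~H.~Neumann \cite{Neu}.

Let $T$ be the $7$-regular tree, with a cyclic order fixed on the edges at each vertex. For an oriented edge $e$, let $T_e$ be the half-tree that $e$ points into, rooted at the terminal vertex of $e$. Number the six children of each vertex of $T_e$ in cyclic order, starting after the edge that leads back to the origin of $e$. This gives an isomorphism $\iota_e\colon W\to T_e$, where $W$ is the rooted tree of finite words in $\{1,\ldots,6\}$. The \emph{section} of $f\in Aut(T)$ at $e$ is $f|_e=\iota_{fe}^{-1}f\iota_e\in Aut(W)$. It is trivial if and only if $f$ preserves the cyclic orders at all vertices of $T_e$. We have
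\begin{equation}\label{Eq:chain}
(ff')|_e=f|_{f'e}\,f'|_e .
\end{equation}

For a vertex $v$, let $A_v\cong Alt(7)$ consist of the automorphisms that fix $v$, permute the edges issuing from $v$ evenly, and have trivial sections at these edges. If $e$ ends at $v$, let $A_e\cong Alt(6)$ be the stabilizer of $e$ in $A_v$. It acts trivially outside $T_e$. Fix an edge $e_0$ from $o$ to $o'$ and put $I=\langle A_o,A_{o'}\rangle$.

The group $I$ is perfect and preserves the two classes of the bipartition of $T$. The rotations of order $7$ about $o$ and $o'$ lie in $I$, preserve all cyclic orders, and generate a group that is transitive on each class. Hence $A_v\le I$ for all $v$. Using $A_v$ and then the groups $A_e$, we see that $I$ is transitive on geodesic segments of a given length starting at vertices of a given class. So the action of $I$ on $T$ is isotropic. It is of general type, since it is cobounded and $A_o$ fixes no end.

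Let $c=(2\,3\,4)$. For a sequence $z=(z_n)_{n\ge0}$ in $\ZZ/3\ZZ$, define $\epsilon_z\in Aut(W)$ by
$$
\epsilon_z(1^n)=1^n,\qquad \epsilon_z(1^n\,i\,w)=1^n\,c^{z_n}(i)\,w\quad(2\le i\le6,\ w\in W).
$$
These automorphisms form a group $E$ of exponent $3$. The automorphism induced by $\epsilon_z$ on the words following a given prefix is again in $E$.

Let $Z\subseteq\{0,1\}^{\NN\cup\{0\}}$ be non-empty and closed. For $z\in Z$, let $\gamma_z\in Aut(T)$ be trivial outside $T_{e_0}$ and have section $\epsilon_z$ at $e_0$. We view $I$ as a group of constant functions on $Z$ and define
$$
G_Z=\langle I,\gamma\rangle\le Aut(T)^Z,\qquad\text{where }\gamma=(\gamma_z)_{z\in Z}.
$$
This group is finitely generated. For every $f=(f_z)\in G_Z$ and every vertex $v$, the map $z\mapsto f_zv$ is locally constant.

\begin{lem}\label{Lem:tors}
Let $f\in G_Z$ and suppose that $f_z$ fixes a vertex. Then there are $N\ge1$ and a clopen neighborhood $U$ of $z$ such that $f_y^N=1$ for all $y\in U$.
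\end{lem}

\begin{proof}
Let $f$ have length $n$ with respect to $A_o\cup A_{o'}\cup\{\gamma^{\pm1}\}$. In every coordinate, a generator moves $o$ by at most $2$, and its section at any edge that points away from $o$ and does not start at $o$ lies in $E$. By \eqref{Eq:chain}, $f_y|_e\in E$ for all $y\in Z$ and all edges $e$ that point away from $o$ and start at distance more than $2n$ from $o$.

Take a ball $B$ centered at a fixed vertex of $f_z$, so large that all its outermost edges, oriented outwards, are of this kind. Choose a clopen neighborhood $U$ of $z$ such that $f_y=f_z$ on $B$ for all $y\in U$. Let $N_0$ be the order of the restriction of $f_z$ to $B$. For $y\in U$, the element $f_y^{N_0}$ fixes $B$ pointwise, and its sections at the outermost edges lie in $E$ by \eqref{Eq:chain}. Hence $f_y^{3N_0}=1$.
\end{proof}

\begin{lem}\label{Lem:loc}
The group $G_Z$ contains all locally constant functions $Z\to I$.
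\end{lem}

\begin{proof}
For $a\in I$ and a clopen set $U\subseteq Z$, let $a_U$ be the function equal to $a$ on $U$ and to $1$ elsewhere. Call $U$ \emph{good} if $a_U\in G_Z$ for all $a\in I$. Complements of good sets are good. So are finite intersections, because $I$ is perfect. It remains to show that $U=\{z\in Z\mid z_n=1\}$ is good for each $n$.

We use the familiar double commutator trick. Let $H=\iota_{e_0}(1^n2W)$. Then $\gamma_zH\cap H=\emptyset$ for $z\in U$, and $\gamma_z$ fixes $H$ pointwise for $z\notin U$. Take an edge $e$ with $T_e\subseteq H$, let $v$ be its terminal vertex, and take non-commuting $b,b'\in A_e$. Automorphisms with disjoint supports commute, so $[[b,\gamma],b']=[b,b']_U$. Thus the normal subgroup $\{a\in I\mid a_U\in G_Z\}$ of $I$ meets the simple group $A_v$ non-trivially, and so contains it. As $v$ can be chosen in either class, this normal subgroup contains $A_o$ and $A_{o'}$, and therefore equals $I$.
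\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:GZ}]
Let $G=G_Z$. For $z\in Z$, let $\ell_z(f)=\d_T(o,f_zo)$. This pseudo-length comes from a cobounded isotropic action of general type. If $y\ne z$, take a clopen set $U$ containing $y$ but not $z$. On the subgroup $\{a_U\mid a\in I\}$, the function $\ell_z$ vanishes and $\ell_y$ is unbounded. So the $\ell_z$ are pairwise incomparable.

We next rule out lineal and focal actions. Let $f\in G$. For each $z$, the segment $[o,f_zo]$ has even length, so some $a_z\in I$ fixes its midpoint and sends $o$ to $f_zo$. We can choose $a=(a_z)$ to be locally constant, and then $a\in G$ by Lemma \ref{Lem:loc}. Each coordinate of $a$ and of $a^{-1}f$ fixes a vertex. By Lemma \ref{Lem:tors} and compactness of $Z$, both elements have finite order. Hence every quasi-character on $G$ is bounded, and so is zero. Moreover, $G$ is generated by elements of order $3$, so it has no subgroup of index $2$. A lineal or focal action would therefore fix a boundary point and, by Lemmas \ref{Lem:Bus} and \ref{Lem:circ}, yield a non-zero quasi-character.

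Now consider any general type action of $G$, with pseudo-length $\ell$. We use two observations.
\begin{enumerate}
\item[(i)] A commensurated subgroup with no loxodromic elements is elliptic. Otherwise it is parabolic. Commensurable subgroups have equal limit sets, so its unique limit point would be fixed by $G$.
\item[(ii)] Two commuting normal subgroups cannot both contain loxodromic elements. Otherwise all conjugates of a loxodromic element $h$ of the first commute with a loxodromic element of the second, and so have the same fixed points. Then $G$ preserves the pair of fixed points of $h$, which is impossible.
\end{enumerate}

For a clopen set $U\subseteq Z$, let $N_U\lhd G$ consist of the elements that are trivial outside $U$. If $Z=U_1\sqcup\dots\sqcup U_k$ is a clopen partition, then $N_{U_1}\cdots N_{U_k}$ is a normal subgroup containing $I$, so its index is at most $3$. Hence some $N_{U_i}$ is not elliptic. By compactness, there is $z\in Z$ such that $N_U$ is not elliptic for any clopen $U\ni z$. By (i) and (ii), $N_{Z\setminus U}$ has no loxodromic elements for any such $U$.

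Let $K=\{f\in G\mid f_zo=o\}$. By Lemma \ref{Lem:tors}, every element of $K$ has a positive power in some $N_{Z\setminus U}$ with $z\in U$. So $K$ has no loxodromic elements. Since $T$ is locally finite, $K$ is commensurated, and thus elliptic by (i). The set $\{f\mid\ell_z(f)\le2\}$ is a finite union of cosets of $K$, so it is $\ell$-bounded. As $I$ is transitive on the class of $o$, every $f\in G$ is a product of at most $\ell_z(f)/2+1$ elements of this set. Hence $\ell\pc\ell_z$, and $\ell\sim\ell_z$ by Theorem \ref{Thm:OO}(d).
\end{proof}

\paragraph{5.2. Lamplighters with symmetries.}
Let $\Gamma$ be a countable group with no non-zero quasi-characters, and let $V$ be a countable $\FF_2\Gamma$-module. Put $M=V[x^{\pm1}]$ and
$$
G=G(V,\Gamma)=M\rtimes(\Gamma\times\langle t\rangle),\qquad t^{-1}wt=xw\quad(w\in M).
$$
Let $\chi\colon G\to\ZZ$ be the exponent of $t$. A quasi-character $\beta$ on $G$ vanishes on $M$ and on $\Gamma$, so $\beta=\beta(t)\chi$. There is an automorphism of $G$ inverting $t$ and $x$. Thus, when studying focal actions, it suffices to consider $\F(\chi)$.

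For $B\subseteq M$, let $B^*$ be the set of finite sums $\sum_{i\ge0}x^ib_i$ with $b_i\in B\cup\{0\}$.

\begin{lem}\label{Lem:lamp}
Let $m,m'\in\F(\chi)$.
\begin{enumerate}
\item[(a)] The union of all $m$-bounded subsets of $\ker\chi$ normalized by $t$ is $m$-bounded. In particular, $\Gamma$ is $m$-bounded.
\item[(b)] If $B\subseteq M$ is $m$-bounded, then so is $B^*$.
\item[(c)] We have $m'\sq m$ if and only if every $m$-bounded subset of $M$ is $m'$-bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m\in\F(\chi,\delta)$. By Lemma \ref{Lem:est}(b), for $g\in\ker\chi$ and $p\ge0$ we have
\begin{equation}\label{Eq:contr}
m(t^{-p}gt^p)\le\max\{m(g)-2p,\,0\}+C .
\end{equation}
Letting $p\to\infty$, we see that $m\le C$ on each of the subsets in (a). Singletons in $\Gamma$ are among them.

For (b), fix $p\ge1$ with $2p\ge C+\delta$. Let $R\ge C$ bound $m$ on all sums $b=\sum_{i<p}x^ib_i$ with $b_i\in B\cup\{0\}$. If $w\in M$ and $m(w)\le R+\delta$, then $m(x^pw)\le R$ by \eqref{Eq:contr}, and so $m(b+x^pw)\le R+\delta$ by \eqref{Eq:gauge}. By induction, $m\le R+\delta$ on $B^*$.

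By (a), a set of elements $w\gamma t^n$, where $w\in M$ and $\gamma\in\Gamma$, is $m$-bounded if and only if the exponents $n$ are bounded and the elements $w$ form an $m$-bounded set. The same holds for $m'$. So (c) follows from Proposition \ref{Prop:rigid}.
\end{proof}

To produce focal actions, take a proper $\Gamma$-invariant subgroup $Q<M$ with $xQ\subseteq Q$ and $\bigcup_nx^{-n}Q=M$. Then $G$ is a strictly ascending HNN-extension of $Q\rtimes\Gamma$. Its action on the Bass--Serre tree is cobounded and focal. A subset of $M$ is bounded for this action if and only if it lies in some $x^{-n}Q$.

Theorem \ref{Thm:focalex} is the combination of Propositions \ref{Prop:R} and \ref{Prop:N} below.

\begin{prop}\label{Prop:R}
The group $G(\FF_2^2,\{1\})=(\ZZ/2\ZZ)^2\wr\ZZ$ is focally Noetherian and has $2^{\aleph_0}$ focal structures.
\end{prop}

\begin{proof}
Let $V=\FF_2^2$. For $m\in\F(\chi)$, let $U(m)$ be the set of non-zero $v\in V$ such that some $m$-bounded set contains elements with lowest term $vx^{-n}$ for arbitrarily large $n$. If $m_1\sq m_2$, then $U(m_1)\supseteq U(m_2)$. Since $V$ is finite, the chain condition will follow once we show that $m_1\sq m_2$ and $U(m_1)=U(m_2)=U$ imply $m_2\sq m_1$.

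By Lemma \ref{Lem:lamp}(b), there is an $m_2$-bounded set $B$ that contains an element with lowest term $vx^n$ for every $v\in U$ and every $n\in\ZZ$. Each set $x^iB$ then contains such elements too. Let $A\subseteq M$ be $m_1$-bounded. The set $A+B^*$ is $m_1$-bounded, so there is $n_0$ such that all its elements outside $x^{-n_0}V[x]$ have lowest coefficient in $U$.

Starting from any $w\in A$, we can therefore cancel lowest terms by successively adding elements of $B,xB,x^2B,\ldots$ until we reach $x^{-n_0}V[x]$. Indeed, all partial sums stay in $A+B^*$. Thus $A\subseteq B^*+x^{-n_0}V[x]$. This set is $m_2$-bounded, as $V[x]=V^*$. By Lemma \ref{Lem:lamp}(c), $m_2\sq m_1$.

For $\lambda\in\FF_2[[x]]$, let
$$Q_\lambda=\{(f_1,f_2)\in\FF_2[x^{\pm1}]^2\mid f_1+\lambda f_2\in\FF_2[[x]]\}.$$
For each $N$, this subgroup contains a pair with $f_2=x^{-N}$. Such a pair satisfies $f_1+\mu f_2\equiv(\mu-\lambda)x^{-N}$ modulo $\FF_2[[x]]$. So for $\mu\ne\lambda$, no $x^{-n}Q_\mu$ contains $Q_\lambda$. The corresponding actions on trees are therefore pairwise inequivalent.
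\end{proof}

For the countable example, let $L=\NN\cup\{\infty\}$ with its usual order, and let $V$ be the $\FF_2$-vector space with basis $L\times\ZZ$. A basis vector $(k,i)$ has \emph{level} $k$ and \emph{position} $i$. Let $V_k$ be the span of the basis vectors of level at most $k$, so that $V_\infty=V$. Let $E_{\omega\omega'}$ be the matrix unit sending the basis vector $\omega'$ to $\omega$. We call $1+E_{\omega\omega'}$ an \emph{admissible transvection} if $\omega$ and $\omega'$ have different positions and the level of $\omega$ is at most that of $\omega'$. The next lemma uses sparse supports, as in \cite{NN}.

\begin{lem}\label{Lem:Gamma}
There is a finitely generated group $\Gamma\le GL(V)$ that preserves every $V_k$, contains all admissible transvections, and has no non-zero quasi-characters.
\end{lem}

\begin{proof}
Let the isometry group $\Delta$ of $\ZZ$ act on $V$ by changing positions. Enumerate all pairs $k\le k'$ in $L$ as $(k_n,k_n')$, $n\ge1$. Define involutions
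$$
u=1+\sum_{n\ge1}E_{(k_n,4^n),(k'_n,4^n+1)},\qquad v_{ij}=1+\sum_{k\in L}E_{(k,i),(k,j)}\quad(i\ne j).
$$
The group $\Gamma=\langle\Delta,u,v_{01}\rangle$ preserves every $V_k$. The $\Delta$-conjugates $v_{i,i\pm1}$ of $v_{01}$ generate the finitary general linear group on the set of positions, acting in the same way on all levels. Thus $\Gamma$ contains every $v_{ij}$ and every finitary permutation of positions. A direct computation gives
$$[v_{0,4^n},u]=1+E_{(k_n,0),(k_n',4^n+1)} .$$
Conjugating by permutations of positions, we obtain all admissible transvections.

Let $N$ be generated by the $\Delta$-conjugates of $u$ and $v_{01}$, so that $\Gamma=N\Delta$. Take a finite set $F$ of these conjugates. Join two distinct basis vectors by an edge if the corresponding entry of some element of $F$ is non-zero. Edges coming from $v_{01}$ stay within a level and use finitely many positions. The $n$th summand of $u$ contributes at most $|F|$ edges, with positions at bounded distance from $\pm4^n$. For all but finitely many $n$, these edges are disjoint from all other edges. So the connected components have bounded size, and $\langle F\rangle$ has finite exponent.

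Thus $N$ is a torsion group. Every element of $\Delta$ is a product of at most two involutions. Hence every element of $\Gamma$ is a product of at most three torsion elements, and all quasi-characters on $\Gamma$ vanish.
\end{proof}

\begin{prop}\label{Prop:N}
For $V$ and $\Gamma$ as in Lemma \ref{Lem:Gamma}, the group $G(V,\Gamma)$ is finitely generated and has exactly $\aleph_0$ focal structures.
\end{prop}

\begin{proof}
Suppose that $w\in M$ has coefficient $f\in\FF_2[x^{\pm1}]$ at a basis vector $\omega$ of level at least $k$, and let $v\in V_k$. Choose a basis vector $\omega'$ of level $k$ whose position occurs neither in $\omega$ nor in $v$. Put $\gamma=1+E_{\omega'\omega}$. Let $\gamma'$ be the product of the transvections $1+E_{\eta\omega'}$ over all $\eta$ in the support of $v$. Then $\gamma,\gamma'\in\Gamma$ and
\begin{equation}\label{Eq:fv}
(\gamma'-1)(\gamma-1)w=fv .
\end{equation}
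In particular, a basis vector of level $\infty$ generates the $\Gamma$-module $V$. So $G(V,\Gamma)$ is finitely generated.

For an initial segment $J$ of $L$, possibly empty, let $M_J=\sum_{k\in J}V_k[x^{\pm1}]$ and $Q_J=M_J+V[x]$. The subgroups $Q_J$ with $J\ne L$ define focal actions on trees. These are pairwise inequivalent, because $M_{J'}$ lies in some $x^{-n}Q_J$ if and only if $J'\subseteq J$.

Conversely, let $m\in\F(\chi)$, and let $J$ consist of those $k$ for which $V_k[x^{\pm1}]$ is $m$-bounded. We claim that a subset of $M$ is $m$-bounded if and only if it lies in some $x^{-n}Q_J$. There are countably many initial segments, so the claim and Lemma \ref{Lem:lamp}(c) will complete the proof.

By Lemma \ref{Lem:lamp}(a), $M_J$ and $\Gamma$ are $m$-bounded. Hence, for every $m$-bounded $B\subseteq M$, the set
$$B'=\{(\gamma'-1)(\gamma-1)w\mid\gamma,\gamma'\in\Gamma,\ w\in B\}$$
is $m$-bounded. Taking $B$ to consist of one basis vector of level $\infty$, we see from \eqref{Eq:fv} that $V$ is $m$-bounded. Therefore so are $V[x]=V^*$ and all the sets $x^{-n}Q_J$.

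Suppose that an $m$-bounded set $B\subseteq M$ lies in no $x^{-n}Q_J$. Then $J\ne L$; let $k=\min(L\setminus J)$. For arbitrarily large $n$, some $w\in B$ has a coefficient $f$ with lowest term $x^{-n}$ at a basis vector of level at least $k$. By \eqref{Eq:fv}, $fV_k\subseteq B'$. Consequently,
$$x^{-n}V_k[x]\subseteq fV_k[x]+V[x]\subseteq(B')^*+V[x].$$
The right side is $m$-bounded and does not depend on $n$. Hence $k\in J$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{Sec:Proofs}

\paragraph{6.1. One invariant for all types.}
Let $\mathcal Y\subseteq HypPL(G)$ be the Borel set consisting of
\begin{itemize}
\item all elliptic and lineal pseudo-lengths;
\item all focal pseudo-lengths, if $G$ is focally Noetherian;
\item all general type pseudo-lengths, if $G$ is not anisotropic.
\end{itemize}
A non-elliptic $\ell\in\mathcal Y$ is \emph{normalized} if the first non-zero term of the sequence $\tau_\ell(g_1),\tau_\ell(g_2),\ldots$ equals $1$. Rescaling $\ell$ to be normalized is a Borel operation that preserves its equivalence class.

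\begin{lem}\label{Lem:comp}
Let $\ell_1,\ell_2\in\mathcal Y$ be non-elliptic and normalized.
\begin{enumerate}
\item[(a)] If $\ell_1\pc\ell_2$, then $\tau_{\ell_1}=\tau_{\ell_2}$. If, in addition, $\ell_1$ is focal, then so is $\ell_2$.
\item[(b)] If $\tau_{\ell_1}=\tau_{\ell_2}$ and $\ell_1$ is not focal, then $\ell_1\pc\ell_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\ell_2$ is of general type, the first claim follows from Theorem \ref{Thm:OO}(b). Otherwise, $\ell_1$ is not of general type either, by Lemma \ref{Lem:types}(a). Then some finite index subgroup $G_0$ fixes a boundary point in both actions. By Lemmas \ref{Lem:Bus} and \ref{Lem:circ} and Proposition \ref{Prop:rigid}, the functions $\tau_{\ell_1}$ and $\tau_{\ell_2}$ are proportional on $G_0$. Every element of $G$ has a positive power in $G_0$, so they are proportional on $G$, and hence equal.

If $\ell_1$ is focal, then $\ell_2$ is not of general type by Lemma \ref{Lem:types}(a), and is not lineal by Lemma \ref{Lem:types}(b).

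(b) If $\ell_1$ is of general type, then so is $\ell_2$ by Lemma \ref{Lem:types}(a), and Theorem \ref{Thm:OO}(c) applies. Suppose that $\ell_1$ is lineal. By Lemma \ref{Lem:Bus} and Proposition \ref{Prop:Cay}, its restriction to some subgroup $G_0$ of index at most $2$ is a flat gauge. Hence $\ell_1\le\tau_{\ell_1}+C=\tau_{\ell_2}+C\le\ell_2+C$ on $G_0$. As $G_0$ has finite index, $\ell_1\pc\ell_2$ on $G$.
\end{proof}

\begin{prop}\label{Prop:Phi}
The quasi-order $\pc$ on $\mathcal Y$ is Borel reducible to inclusion on $2^\NN$. Every chain in $\mathcal Y/{\sim}$ is countable.
\end{prop}

\begin{proof}
Given $\ell\in\mathcal Y$, normalize it if it is not elliptic. For focal $\ell$, let
$$
\Phi(\ell)=\big(\tau_\ell,\ -\tau_\ell,\ \beta_\ell,\ -\beta_\ell,\ (\ell^{j,k})_{j,k\in\NN}\big).
$$
For lineal and general type $\ell$, keep the first two components and set all others equal to $-\infty$. For elliptic $\ell$, set all components equal to $-\infty$. By Corollary \ref{Cor:beta} and Proposition \ref{Prop:tame}, this defines a Borel map $\Phi\colon\mathcal Y\to[-\infty,\infty]^\Omega$ for a countable set $\Omega$. The same two results and Lemma \ref{Lem:comp} show that
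$$\ell_1\pc\ell_2\quad\Longleftrightarrow\quad\Phi(\ell_1)\le\Phi(\ell_2)\ \text{ coordinatewise}.$$
So $\Psi(\ell)=\{(\omega,q)\in\Omega\times\QQ\mid q<\Phi(\ell)_\omega\}$ is a Borel reduction of $\pc$ to inclusion of subsets of a countable set.

Consider a chain in $\mathcal Y/{\sim}$. By Lemma \ref{Lem:comp}, it has at most one element of each type other than focal. By Corollary \ref{Cor:beta}, normalized representatives of its focal elements all lie in $\F(\beta)$ for one $\beta$. For $k\in\NN$, let $\mathcal C_k$ consist of the focal elements of the chain represented in $\F(\beta,k)$. By Lemma \ref{Lem:Noeth}, every non-empty subset of $\mathcal C_k$ has a greatest element. Thus each non-minimal $c\in\mathcal C_k$ has an immediate predecessor $c'$. The sets $\Psi(c)\setminus\Psi(c')$ are non-empty and pairwise disjoint, so $\mathcal C_k$ is countable. Hence the whole chain is countable.
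\end{proof}

\paragraph{6.2. Cobounded actions.}
The following upper bound is the quasi-order version of \cite[Lemma 7.11]{OO}.

\begin{lem}\label{Lem:upper}
The quasi-order $\pc$ on $HypPL(G)$ is Borel reducible to $\QK$.
\end{lem}

\begin{proof}
Put $a_\ell(g)=\lceil\log_2(2+\ell(g))\rceil$. Then $\ell_1\pc\ell_2$ if and only if $a_{\ell_1}\sq a_{\ell_2}$. Let $(h_n)$ list every element of $G$ infinitely often. The map sending $\ell$ to the sequence $\min\{n,a_\ell(h_n)\}$ is the required reduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:order}]
If $G$ satisfies the condition that the theorem associates with $\mathcal X$, then $X\mapsto\ell_X$ maps $\mathcal X$ into $\mathcal Y$. So (a) holds by Proposition \ref{Prop:Phi}. If the condition fails, then $\QK$ is Borel reducible to $\pc$ on $\mathcal X$ by Proposition \ref{Prop:wild} or Theorem \ref{Thm:OO}(a). Together with Lemma \ref{Lem:upper}, this gives (b). The alternatives exclude each other, because the sequences $(\lceil\alpha n\rceil)_{n\in\NN}$, $0<\alpha\le1$, represent an uncountable chain in $\Pi/\EK$.
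\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:poset}]
In case (a) of Theorem \ref{Thm:order}, the relation $\sim$ is smooth and all chains are countable. In case (b), $\sim$ is not smooth and $\H(G)$ contains the poset $\Pi/\EK$. The latter has uncountable chains and contains every poset of cardinality at most $\aleph_1$ \cite[Lemma 7.14]{OO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Theorem \ref{Thm:order}, the relation $\sim$ on $\mathcal X$ is smooth or Borel bi-reducible with $\EK$. This gives the list. It remains to realize each of its terms.

Chains in $\H(G_Z)$ have at most two elements. So $\sim$ is smooth on $Hyp_{gt}(G_Z)$ and on $Hyp(G_Z)$, with $|Z|$ and $|Z|+1$ classes, respectively. The set $Z$ can have any non-zero finite cardinality, or cardinality $\aleph_0$ or $2^{\aleph_0}$. Together with the trivial group, this realizes all smooth levels for these two spaces. The smooth levels for $Hyp_{qp}$ are realized by the groups of Genevois and Tournier mentioned in Section 2.5 and by those in Theorem \ref{Thm:focalex}. Finally, $\EK$ is realized for $Hyp$ and $Hyp_{qp}$ by $\ZZ\wr\ZZ$ (Example \ref{Ex:ZwrZ}), and for $Hyp_{gt}$ by the free group of rank $2$, which is anisotropic \cite{OO}.
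\end{proof}

\paragraph{6.3. Arbitrary actions.}

\begin{proof}[Proof of Theorem \ref{Thm:all}]
(a) If $G$ is wild, then both relations are Borel bi-reducible with $\EK$ by Theorem \ref{Thm:order} and Lemma \ref{Lem:upper}. If $G$ is tame, both are smooth by Proposition \ref{Prop:Phi}. It then suffices to show that they have the same number of classes, which holds if every non-parabolic $\ell\in HypPL(G)$ is equivalent to some $\ell_X$ with $X\in Hyp(G)$.

For elliptic $\ell$, take $X=G$. For focal and general type $\ell$, use Proposition \ref{Prop:Cay} and Theorem \ref{Thm:OO}(b). If $\ell$ is lineal and $t$ is loxodromic, Lemma \ref{Lem:types}(b) provides an $\ell$-bounded set $X\ni t$ with $G=\langle t\rangle X$. Then $\ell_X\sim\ell$. The Cayley graph is hyperbolic because it embeds quasi-isometrically in a hyperbolic space.

(b) By Lemma \ref{Lem:upper}, it suffices to reduce $\QK$ to $\pc$ on parabolic pseudo-lengths. We vary the usual logarithmic construction of a parabolic action. Let $\lambda$ be the weighted word length on $G$ in which $g_n^{\pm1}$ costs $n$. Its sublevel sets are finite, so it is unbounded. The function $m=\log_2(1+\lambda)$ belongs to $\F(0,1)$.

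Choose values $0=v_0<v_1<\cdots$ of $m$ with $v_n-v_{n-1}\ge2^{n^2+n}$. For $r\in\Pi$, define $\varphi_r\colon[0,\infty)\to[0,\infty)$ by
$$\varphi_r(0)=0,\qquad\varphi_r(v_n)=2^{n^2+r(n)}\quad(n\ge1),$$
and linear interpolation. This function is non-decreasing and $1$-Lipschitz, so $\varphi_r\circ m\in\F(0,1)$. By Lemma \ref{Lem:circ}, $\ell_r=(\varphi_r\circ m)^\circ$ belongs to $HypPL(G)$ and has zero translation length function. It is unbounded, hence parabolic. The map $r\mapsto\ell_r$ is continuous.

If $r\le r'+k$ with $k\ge0$, then $\varphi_r\le2^k\varphi_{r'}$, so $\ell_r\pc\ell_{r'}$. Conversely, if $\ell_r\pc\ell_{r'}$, then evaluating at elements with $m=v_n$ shows that $2^{r(n)-r'(n)}$ is bounded. Thus $r\mapsto\ell_r$ is the required reduction.
\end{proof}

\end{document}
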